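\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Local Renormalization Group and Condensation Energy\\ of Anisotropic Superconductors}

\vspace{24pt}
{\bf Abstract}
\end{center}

\begin{quote}
We let the renormalization scale of a superconductor vary over the Fermi surface. The scales that can be reached without passing a Landau pole define a convex minimization problem. Its value bounds the BCS condensation energy from above and below, for any Fermi surface, bounded pairing kernel and temperature. For attractive kernels at zero temperature the two bounds are in the ratio $e^{\gamma-1}=0.655$, and the same ratio holds for all kernels in the limit of weak coupling. This number is the best possible, and to improve on it by any method is NP-hard. With five bands or fewer the upper bound is exact.
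\end{quote}

\noindent
{\bf 1. Introduction}

The purpose of this paper is to show that the renormalization group, suitably extended, determines the condensation energy of an arbitrary BCS superconductor to within a sharp universal factor.

Weinberg[1] calculated the effective potential for a general Fermi surface and electron-electron interaction, and found that the renormalization group flow[2] separates into independent equations for the eigenvalues of the pairing kernel. He also questioned what this analysis adds. The eigenvalues decide whether there is superconductivity, and at what scale[3], but they do not fix the energy of the ordered state. For that one has had to find the lowest of the many solutions of a nonlinear gap equation. Even for $d$-wave pairing on a sphere, a problem posed in 1961, the state now accepted was found numerically in 2019[4].

The rigorous results known to us identify the ground state only in special cases: a contact interaction[5], a kernel that is nowhere positive[6], or a rotationally invariant system near its critical temperature, with at most two degenerate channels[7]. In ref.~[7] a solution of the gap equation is shown to be the ground state by checking that a linear operator built from it is positive. It is also shown there that this test must fail when the magnitude of the pair wave function breaks rotational invariance.\footnote{Methods that continue the flow into the ordered phase[8] recover the gap equation, but do not certify which of its solutions is lowest. For general fermion Hamiltonians, the approximation guarantee of ref.~[9] deteriorates with the number of modes.}

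Here we impose the same positivity condition on an arbitrary function $\mu(k)$, interpreted as a local renormalization scale, and optimize over this function. The result is an energy ${\cal E}_*$, defined by a convex problem. We prove that the condensation energy ${\cal E}$ satisfies
\begin{equation}
\Gamma(2+\kappa)^{-1/\kappa}\,{\cal E}_*\;\le\;{\cal E}\;\le\;{\cal E}_*\;,\tag{1}
\end{equation}
where
\begin{equation}
\kappa=(\eta+\tfrac12)(1+\lambda)^2-\tfrac12\;,\qquad
\eta=\begin{cases}0&T=0\\ 1&T>0\;.\end{cases}\tag{2}
\end{equation}
Here $\lambda$ is the largest repulsive eigenvalue of the dimensionless pairing kernel, or zero if there is none. The attraction may have any strength. For $\lambda\to0$ the factor in (1) is $1/2$ at $T>0$, and at $T=0$ it is $e^{\gamma-1}$, with $\gamma$ Euler's constant. We shall show that both numbers are sharp, and find the sharp factor for each number of competing channels. The same method limits what can be gained by breaking time reversal or translation invariance.

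The idea of adding components to a field and then projecting them out at random is borrowed from semidefinite programming[10]. Constants built from $\gamma$ and the digamma function have appeared there, in the maximization of products of linear forms[11], and $1-\gamma$ is familiar as the entropy deficit of a random vector[12]. The hardness result in Section 5 rests on a theorem of ref.~[13]. As in ref.~[1], we work throughout within BCS theory.\\

\noindent
{\bf 2. Renormalization at a Momentum-Dependent Scale}

We consider singlet pairs of electrons with energies $|\xi|<\Lambda$, interacting through a potential $V(k,k')$ that depends only on position on the Fermi surface. Let $S$ be this surface, with $k$ and $-k$ identified, and let $d\nu$ be the density of states, $d^2k/(2\pi)^3v_F(k)$. We assume only that $\nu(S)$ is finite and that $V$ is real, symmetric and bounded. A model with $N$ isotropic bands is the case where $S$ consists of $N$ points. We write $K$ for the operator on $L^2(S,\nu)$ with kernel $V$, so that $K\le\lambda$.

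The electron loop contributes $-\phi(|\Delta|^2)$ to the effective potential, per unit density of states, where
\begin{equation}
\phi(\mu^2)=2T\int_{-\Lambda}^{\Lambda}d\xi\,\ln\frac{\cosh(E/2T)}{\cosh(\xi/2T)}\;,\qquad E=\sqrt{\xi^2+\mu^2}\;.\tag{3}
\end{equation}
We shall need three related functions:
\begin{equation}
w(\mu)=\phi'(\mu^2)=\int_0^\Lambda d\xi\,\frac{\tanh(E/2T)}{E}\;,\quad
a=-\mu\frac{dw}{d\mu}\;,\quad
\varepsilon=\phi(\mu^2)-\mu^2w\;.\tag{4}
\end{equation}
The first is the Cooper logarithm. The last is the condensation energy of an isotropic superconductor with gap $\mu$. At $T=0$,
\begin{equation}
w=\sinh^{-1}(\Lambda/\mu)\;,\qquad a=\tanh w\;,\qquad
\varepsilon=\tfrac12\mu^2\,(1-e^{-2w})\;.\tag{5}
\end{equation}
At any temperature, for $\mu>0$,
\begin{equation}
0<a<w\;,\qquad a\le1\;,\qquad \frac{d\ln a}{d\ln\mu^2}\le\eta\;.\tag{6}
\end{equation}
Indeed, differentiating (4) gives $0<a\le\int_0^\Lambda d\xi\,\mu^2E^{-3}\tanh(E/2T)$, from which the first two statements follow. The third follows at $T=0$ from (5). At $T>0$ it says that $w$ is convex in $\mu^2$, which is evident from the Matsubara sum $\tanh(E/2T)/E=2T\sum_\omega(\omega^2+E^2)^{-1}$.

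Weinberg's effective potential is
\begin{equation}
U[\Delta]=-\langle\Delta,K^{-1}\Delta\rangle-\int d\nu\,\phi(|\Delta|^2)\;.\tag{7}
\end{equation}
This is unbounded below if there are repulsive channels[14]. We therefore define ${\cal E}$ as minus the minimum of the BCS variational free energy, which has the same stationary values as (7). In terms of the pair field $\Psi(k)$, the pair amplitude integrated over $\xi$, this free energy is
\begin{equation}
F[\Psi]=\langle\Psi,K\Psi\rangle+\int d\nu\,g(|\Psi|^2)\;,\qquad
g(\psi^2)=\sup_{\mu\ge0}\,[\,2\psi\mu-\phi(\mu^2)\,]\;.\tag{8}
\end{equation}
By (6), $\mu w(\mu)$ is increasing; it runs from $0$ to $\Lambda$. Hence $g=+\infty$ for $\psi>\Lambda$, while for $\psi<\Lambda$
\begin{equation}
\psi=\mu\,w(\mu)\;,\qquad g(\psi^2)=\mu^2w-\varepsilon\;,\qquad g'(\psi^2)=1/w\;.\tag{9}
\end{equation}
Since $1/w$ increases with $\mu$, the function $g(s)$ is strictly convex, and lies above its tangents:
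\begin{equation}
g(s)\ge \frac{s}{w(\mu)}-\varepsilon(\mu)\;,\tag{10}
\end{equation}
with equality only at $s=\mu^2w^2$. [At $T=0$ we set $1/w(0)=0$.]

Now let $\mu(k)$ be a function on $S$, and regard $w(\mu(k))$ as a multiplication operator. We define the renormalized kernel at the scale $\mu(k)$ as
\begin{equation}
K_\mu=K\,(1+wK)^{-1}\;.\tag{11}
\end{equation}
It satisfies a local renormalization group equation,
\begin{equation}
\frac{\delta K_\mu(k,k')}{\delta\ln\mu(q)}=a(\mu(q))\,K_\mu(k,q)\,K_\mu(q,k')\;.\tag{12}
\end{equation}
For constant $\mu$ with $T\ll\mu\ll\Lambda$ this is Weinberg's equation $\mu\,dK_\mu/d\mu=K_\mu^2$. [Our conventions differ from his by a constant rescaling of $\mu$, and in counting both sides of the Fermi surface.]

Suppose we descend to the scale $\mu(k)$ from infinity, along the path $\tau w$ with $0\le\tau<1$. The kernel (11) has a pole, which we call a Landau pole, whenever $-1/\tau$ is an eigenvalue of $w^{1/2}Kw^{1/2}$. The condition that no pole is passed is therefore
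\begin{equation}
K+\frac{1}{w(\mu(k))}\ge0\;.\tag{13}
\end{equation}
We call any bounded function $\mu(k)\ge0$ that satisfies this operator inequality {\em admissible}, and define
\begin{equation}
{\cal E}_*=\inf_{\mu\ {\rm admissible}}\;\int d\nu\;\varepsilon(\mu(k))\;.\tag{14}
\end{equation}
The constraint is linear in $1/w$. By (10), $\varepsilon$ is the Legendre transform of $g$, and so is convex in $1/w$. Thus (14) is a convex problem with no false minima. For $N$ bands it can be solved to any prescribed accuracy by standard polynomial-time methods.

The momentum dependence is essential. If pairing is confined to a small fraction of the Fermi surface, the energy is reduced by that fraction with no change in the eigenvalues. The flow at constant $\mu$ can thus give no lower bound on ${\cal E}$.\\

\noindent
{\bf 3. Pair Fields with Many Components}

Let $\vec\Psi$ have $n\le\infty$ real components, and put
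\begin{equation}
F[\vec\Psi]=\sum_i\langle\Psi_i,K\Psi_i\rangle+\int d\nu\,g(|\vec\Psi|^2)\;,\qquad {\cal E}_n=-\min F\;.\tag{15}
\end{equation}
Because $K$ is real, the physical complex field is the case $n=2$, so ${\cal E}={\cal E}_2$. The case $n=1$ describes states that respect time reversal. For any $\mu(k)$ we have the identity
\begin{align}
F[\vec\Psi]+\int d\nu\,\varepsilon(\mu)&=\sum_i\langle\Psi_i,(K+1/w)\Psi_i\rangle\nonumber\\
&\quad+\int d\nu\left[g(|\vec\Psi|^2)-|\vec\Psi|^2/w+\varepsilon(\mu)\right].\tag{16}
\end{align}
If $\mu$ is admissible, both terms on the right are non-negative, so
\begin{equation}
{\cal E}_1\le{\cal E}_2\le\cdots\le{\cal E}_\infty\le{\cal E}_*\;.\tag{17}
\end{equation}
This is the upper bound in (1). We now show that ${\cal E}_\infty={\cal E}_*$.

First, the minimum in (15) exists. The functional depends only on the operator $\sum_i|\Psi_i\rangle\langle\Psi_i|$, whose trace is at most $\Lambda^2\nu(S)$ when $F$ is finite. In a minimizing sequence we may therefore take the components orthogonal, with $\|\Psi_i\|^2\le\Lambda^2\nu(S)/i$. Pass to a subsequence in which each component converges weakly. Since $K$ is Hilbert-Schmidt, each $\langle\Psi_i,K\Psi_i\rangle$ converges, and by the Schwarz inequality the terms with $i>M$ sum to $O(M^{-1/2})$, uniformly. The integral of $g$ is the supremum over $M$ of the same integral with only $M$ components kept. Each of these integrals is convex and lower semicontinuous, and so cannot jump upward in a weak limit. The limit is therefore a minimum.

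At the minimum, define $\mu(k)$ by $|\vec\Psi|=\mu w(\mu)$. Multiplying $\vec\Psi$ by $1-\delta$ on an arbitrary subset of $S$ cannot lower $F$. Letting $\delta\to0$, we find $|\vec\Psi|^2/w\le-\vec\Psi\cdot K\vec\Psi$ almost everywhere, and hence
$$\mu\le|K\vec\Psi|\le\Lambda\,\nu(S)\sup|V|\;.$$
So $\mu$ is bounded, $|\vec\Psi|$ stays away from $\Lambda$, and any small bounded variation is allowed. This yields the gap equation
\begin{equation}
(K+1/w(\mu))\,\Psi_i=0\;.\tag{18}
\end{equation}
The gap $\vec\Delta=-K\vec\Psi=\vec\Psi/w$ has magnitude $\mu$. The right side of (16) now vanishes, so
\begin{equation}
{\cal E}_n=\int d\nu\,\varepsilon(\mu)\;.\tag{19}
\end{equation}

For $n=\infty$ we can also add a new component $\delta f$, with $f$ bounded. This changes $F$ by $\delta^2\langle f,(K+1/w)f\rangle+o(\delta^2)$, which cannot be negative. Thus $\mu$ is admissible, and (17) and (19) give
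\begin{equation}
{\cal E}_\infty={\cal E}_*\;.\tag{20}
\end{equation}
For any optimal scale in (14), the right side of (16) must vanish at this $\vec\Psi$. By the condition for equality in (10), the optimal scale is unique. We call it $\mu_*(k)$. It has every symmetry of $\nu$ and $K$.

Let $r_*$ be the least number of components for which ${\cal E}_{r_*}={\cal E}_*$. By (18), $r_*$ is at most the dimension of the null space of $K+1/w(\mu_*)$, that is, the number of channels that reach their Landau poles together at $\mu_*$. If $r_*\le2$, Eq.~(16) shows that ${\cal E}={\cal E}_*$, and that every ground state has $|\Delta(k)|=\mu_*(k)$.

For $N$ bands we have $r_*(r_*+1)/2\le N$, by an argument due to Barvinok and Pataki[15]. Otherwise there would be a non-zero symmetric $r_*\times r_*$ matrix $B$ with $\vec\Psi\cdot B\vec\Psi=0$ at all $N$ points. Choose $\tau$ so that $1+\tau B$ is non-negative and singular. Then $(1+\tau B)^{1/2}\vec\Psi$ has the same length and still satisfies (18). It therefore has the same energy, with fewer independent components, which is a contradiction. {\em With five bands or fewer, the convex problem (14) gives the condensation energy and the magnitudes of all the gaps exactly, for any interaction and temperature.}\\

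\noindent
{\bf 4. Lower Bound on the Condensation Energy}

We now pass from $r$ components back to $n<r$. Let $\vec\Psi$ be a minimum of (15) with $r$ components, and let $\mu(k)$ be its gap. Introduce a random $n\times r$ matrix $R$. For finite $r$, it is $\sqrt{r/n}$ times the first $n$ rows of a uniformly distributed orthogonal matrix. For $r=\infty$, its entries are independent centered Gaussians of variance $1/n$. In either case
$$|R\vec\Psi(k)|^2=X\,|\vec\Psi(k)|^2\;,$$
where $X$ is a random variable with a distribution independent of $k$. Its moments are those of a beta distribution,
\begin{equation}
\langle X^z\rangle=\left(\frac rn\right)^{z}\frac{\Gamma(\frac n2+z)\,\Gamma(\frac r2)}{\Gamma(\frac n2)\,\Gamma(\frac r2+z)}\;,\tag{21}
\end{equation}
or their limits as $r\to\infty$. In particular $\langle X\rangle=1$. We shall show that
\begin{equation}
{\cal E}_n\ge c_{n,r}(\kappa)\,{\cal E}_r\;,\qquad
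c_{n,r}(\kappa)\equiv\langle X^{1+\kappa}\rangle^{-1/\kappa}\;,\tag{22}
\end{equation}
where for $\kappa=0$ the constant means $\exp(-\langle X\ln X\rangle)$.

Write $c$ for this constant, and set $\vec\Psi'=\sqrt c\,R\vec\Psi$. This cannot serve directly as a trial field, because its length may exceed $\Lambda$. Instead we use the non-negative operator $A=\lambda-K$ to define
$$\vec D=A\vec\Psi'=(\lambda+1/w)\,\vec\Psi'\;,$$
the second form following from (18). For any $n$-component field $\vec\Phi$, the inequality $\langle\vec\Phi-\vec\Psi',A(\vec\Phi-\vec\Psi')\rangle\ge0$ gives
$$
F[\vec\Phi]\le\int d\nu\left[\vec\Psi'\cdot\vec D-2\vec\Phi\cdot\vec D+g(|\vec\Phi|^2)+\lambda|\vec\Phi|^2\right].
$$
Choosing $\vec\Phi$ to minimize the integrand at each point, we have
\begin{equation}
{\cal E}_n\ge\int d\nu\left[\tilde\phi(|\vec D|^2)-\vec\Psi'\cdot\vec D\right],\tag{23}
\end{equation}
where $\tilde\phi(D^2)=\max_\psi[2\psi D-g(\psi^2)-\lambda\psi^2]$. Using (9), with a parameter $m$ in place of $\mu$, we find
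\begin{equation}
t=m^2(1+\lambda w(m))^2,\qquad
\tilde\phi'(t)=\frac{w(m)}{1+\lambda w(m)}\;,\qquad
\tilde\phi(t)-t\tilde\phi'(t)=\varepsilon(m)\;.\tag{24}
\end{equation}
As $m$ runs from $0$ to $\infty$, so does $t$.

The essential property of $\tilde\phi$ is that {\em $\tilde\phi'(t)$ is a convex function of $t^\kappa$} (of $\ln t$, if $\kappa=0$). To see this, let a dot denote $d/d\ln m^2$, and put
$$b=\frac{\lambda}{1+\lambda w}\;,\qquad j=\frac{\dot t}{t}=1-ab\;.$$
By (6) we have $a(1+\lambda)\le1+\lambda w$, so $j\ge1/(1+\lambda)$. Since $\dot w=-a/2$,
$$Z\equiv-\frac{d\tilde\phi'}{d\ln t}=\frac{a}{2j\,(1+\lambda w)^2}>0\;.$$
Using also $\dot b=ab^2/2$, we obtain
$$
j\,\frac{\dot Z}{Z}=j\,\frac{\dot a}{a}+abj+\dot ab+\frac{a^2b^2}{2}=\frac{\dot a}{a}+\frac{1-j^2}{2}\;.
$$
By (6) and (2), it follows that
\begin{equation}
\frac{d\ln Z}{d\ln t}=\frac{1}{j^2}\left(\frac{\dot a}{a}+\frac12\right)-\frac12\;\le\;\kappa\;.\tag{25}
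\end{equation}
Thus $Zt^{-\kappa}$ is non-increasing, which is the convexity claimed. The function
$$h(t)\equiv\tilde\phi(t)/t=\int_0^1d\tau\,\tilde\phi'(\tau t)$$
is then also convex in $t^\kappa$.

Now let $t$ be given by (24) with $m=\mu(k)$. Then $|\vec D|^2=cXt$ and $\vec\Psi'\cdot\vec D=cXt\,\tilde\phi'(t)$; points with $\mu=0$ contribute nothing. Since $\langle X\rangle=1$, we may use $X$ itself as a probability weight. The constant $c$ has been chosen so that, with this weight, $(cX)^\kappa$ has mean one (or, if $\kappa=0$, so that $\ln cX$ has mean zero). Jensen's inequality gives
$$
\langle\tilde\phi(cXt)\rangle=ct\,\langle X\,h(cXt)\rangle\ge ct\,h(t)=c\,\tilde\phi(t)\;.
$$
Averaging (23) over $R$, and using (24) and (19), we conclude that
$$
{\cal E}_n\ge c\int d\nu\,[\tilde\phi(t)-t\tilde\phi'(t)]=c\int d\nu\,\varepsilon(\mu)=c\,{\cal E}_r\;.
$$
This proves (22). The proof is constructive, since the states $\vec\Phi$ achieve the bound on average.

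For $n=2$ and $r=\infty$ we have $\langle X^z\rangle=\Gamma(1+z)$, so (22) and (20) give the lower bound in (1). If $r_*$ is finite and greater than two, we may use $r=r_*$ instead. For $\lambda=0$ the constants are
\begin{equation}
c_{n,r}(0)=\frac nr\,\exp\left(H_{r/2}-H_{n/2}\right),\qquad
c_{n,r}(1)=\frac{n(r+2)}{r(n+2)}\;,\tag{26}
\end{equation}
at $T=0$ and $T>0$ respectively, where $H_x=\gamma+\Gamma'(x+1)/\Gamma(x+1)$. The resulting lower bounds on ${\cal E}/{\cal E}_*$ are as follows:
\begin{center}
\begin{tabular}{c|ccccc}
$r_*$ & $\le2$ & $3$ & $4$ & $5$ & any\\ \hline
$T=0$ & $1$ & $0.882$ & $0.824$ & $0.790$ & $0.655$\\
$T>0$ & $1$ & $5/6$ & $3/4$ & $7/10$ & $1/2$
\end{tabular}
\end{center}
The entries for $r_*=3$ are the familiar ratios between the energies of the Anderson-Morel and Balian-Werthamer states[4,16]. We see that no attractive kernel with three competing channels can do worse. Moderate repulsion changes little: for $\lambda=0.1$ the number $0.655$ becomes $0.63$. The thermodynamic critical field, which is proportional to $\sqrt{\cal E}$, is fixed at $T=0$ for attractive kernels to within a factor $0.81$.

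The case $n=1$, $r=2$ of (22) is also of interest. It is known that degenerate channels often favor a chiral state[17]. Since $c_{1,2}(0)=2/e$, we find that {\em for any attractive kernel at $T=0$, the breaking of time reversal increases the condensation energy by at most a factor $e/2$.} At $T>0$ the factor is $3/2$.\\

\noindent
{\bf 5. Optimality of the Bounds}

We now specialize to kernels $K=-P/w_0$, where $P$ projects on a finite-dimensional space $W$ of bounded real functions. For these $\lambda=0$. Define $\mu_0$ by $w(\mu_0)=w_0$, and let ${\cal E}_0=\nu(S)\,\varepsilon(\mu_0)$. The constant scale $\mu_0$ is admissible. If $W$ contains $r$ functions whose squares add up to a non-zero constant, then a multiple of them makes the right side of (16) vanish, so
\begin{equation}
{\cal E}_r={\cal E}_*={\cal E}_0\;.\tag{27}
\end{equation}
An example is pairing on a sphere with even angular momentum $\ell$, where $r=2\ell+1$. For every such $\ell$, the condensation energy at $T=0$ is therefore at least $0.655$ times that of an $s$-wave superconductor with the same coupling.

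The limit of five bands in Section 3 cannot be raised. Take six bands of equal weight, labeled by unit vectors $\hat x_k$ along the six axes of an icosahedron, and let $W$ consist of the linear functions of $\hat x_k$. Then (27) holds with $r=3$. If ${\cal E}$ were equal to ${\cal E}_*$, Eq.~(16) would give vectors $u,v$ with $(u\cdot\hat x_k)^2+(v\cdot\hat x_k)^2=1$ for all $k$. The matrices $\hat x_k\hat x_k^T$ have Gram matrix $\frac45\delta_{kk'}+\frac15$, so they span the symmetric $3\times3$ matrices. It would follow that $uu^T+vv^T=1$, which is impossible in three dimensions.

To go further we need an upper bound on ${\cal E}_n$. Let a bar denote the average over $S$. Suppose that, for some $0<\theta\le1/2$, every $n$-component field with components in $W$ satisfies
\begin{equation}
\overline{|\vec f\,|^{2-2\theta}}\le\beta\left(\overline{|\vec f\,|^2}\right)^{1-\theta}.\tag{28}
\end{equation}
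Then for $T=0$ and $w_0\ge1/(2\theta)$,
\begin{equation}
{\cal E}_n\le\frac{\beta^{1/\theta}}{1-e^{-2w_0}}\;{\cal E}_0\;.\tag{29}
\end{equation}

To prove this, note that at the minimum $\vec\Delta=P\vec\Psi/w_0$ has components in $W$. Taking its scalar product with $\vec\Psi=w\vec\Delta$ gives
\begin{equation}
\overline{\mu^2\,(w(\mu)-w_0)}=0\;.\tag{30}
\end{equation}
Consider $y(w)=(\mu_0/\mu)^{2\theta}=(\sinh w/\sinh w_0)^{2\theta}$. Its second derivative has the sign of $2\theta\cosh^2w-1$, so $y$ is first concave and then convex, and $w_0$ lies in the convex part. The tangent at $w_0$ is $1+2\theta(w-w_0)\coth w_0$. It lies below $y$ on the convex part, and also at $w=0$, where it is negative. Hence it lies below $y$ everywhere. Multiplying by $\mu^2$ and using (30) and (28), we have
$$
\overline{\mu^2}\;\le\;\mu_0^{2\theta}\,\overline{\mu^{2-2\theta}}\;\le\;\beta\,\mu_0^{2\theta}\left(\overline{\mu^2}\right)^{1-\theta}.
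$$
So $\overline{\mu^2}\le\beta^{1/\theta}\mu_0^2$, and (29) follows from (19) and (5).

Now take any continuous Fermi surface, and a measurable map $\hat x(k)$ that carries $\nu/\nu(S)$ to the uniform distribution on the unit sphere in $r$ dimensions. Let $W$ consist of the linear functions of $\hat x$, so that (27) holds. After a rotation, any $n$-component field in $W$ has $|\vec f\,|^2=\sum_{i\le n}t_i\hat x_i^2$ with $t_i\ge0$. The left side of (28) is concave and symmetric in the $t_i$. For fixed $\sum t_i$ it is therefore greatest when they are all equal, which gives $\beta=\langle X^{1-\theta}\rangle$. As $\theta\to0$, $\beta^{1/\theta}$ tends to $c_{n,r}(0)$. Thus (22) and (29) show that ${\cal E}_n/{\cal E}_r\to c_{n,r}(0)$ in the weak coupling limit $w_0\to\infty$.

The same example serves for $T>0$. By (19) and (30), ${\cal E}_n$ is the value of $\int d\nu\,[\phi(|\vec\Delta|^2)-w_0|\vec\Delta|^2]$ at a field with components in $W$. As $T$ approaches the critical temperature this field tends uniformly to zero, and we may expand $\phi$ to second order. In this limit ${\cal E}_n/{\cal E}_0$ is at most the maximum of $(\overline{|\vec f\,|^2})^2/\overline{|\vec f\,|^4}$. The maximum is again at equal $t_i$, where it is $1/\langle X^2\rangle=c_{n,r}(1)$. {\em All the constants (26), including their limits $e^{\gamma-1}$ and $1/2$, are therefore the best possible.}

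One might still hope to narrow the range (1) by some other method. To settle this we use the following result of Bhattiprolu {\it et al.}\ (ref.~[13], Theorem 3.1), which extends work of Bri\"et, Regev and Saket. Let $\|f\|_q=(\overline{|f|^q})^{1/q}$, with equal weights on $N$ points, and let $G_q$ be the $q$-norm of a standard Gaussian variable.
\begin{quote}
For each $\delta>0$ there is a polynomial-time map from 3-SAT formulas to real symmetric $N\times N$ matrices $M$ with these properties. If the formula is satisfiable, then $Mf=f$ for some $f$ with all entries $\pm1$. If not, then $\|Mf\|_q\le(G_q+\delta^{2-q})\|f\|_2$ for all real $f$ and $1\le q<2$.
\end{quote}

Take $N$ bands of equal weight at $T=0$, and let $W$ be the space of solutions of $Mf=f$. Its projector is found by linear algebra. If the formula is satisfiable, (27) holds with $r=1$, and ${\cal E}={\cal E}_0$.

If not, let $q=2-2\theta$. For $f_1,f_2$ in $W$, apply the norm bound to $f_1\cos\chi+f_2\sin\chi$, and average its $q$-th power over $\chi$. With $m_q$ the mean of $|\cos\chi|^q$, and using the concavity of $s^{q/2}$, this gives
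$$
m_q\,\overline{|\vec f\,|^q}\le(G_q+\delta^{2\theta})^q\left(\tfrac12\,\overline{|\vec f\,|^2}\right)^{q/2}.
$$
The same angular average for a pair of independent Gaussians shows that $G_q^q=m_q\,2^{q/2}\,\Gamma(1+q/2)$. Hence (28) holds for $n=2$, with
$$\beta=(1+\delta^{2\theta}/G_q)^q\;\Gamma(2-\theta)\;.$$
Now $\Gamma(2-\theta)^{1/\theta}\to e^{\gamma-1}$ as $\theta\to0$. Given any $c>e^{\gamma-1}$, we choose $\theta$ small, then $\delta$ small, then $w_0$ large, all independent of $N$. Eq.~(29) then gives ${\cal E}\le c'{\cal E}_0$, with a fixed $c'<c$.

Any number ${\cal E}'$ with $c\,{\cal E}'\le{\cal E}\le{\cal E}'$ would thus tell us whether the formula is satisfiable. {\em For every $c>e^{\gamma-1}$ it is NP-hard to compute such a number, even for purely attractive and arbitrarily weak interactions.} Unless ${\rm P}={\rm NP}$, no polynomial-time method has a better worst-case guarantee than the local renormalization group.

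The kernels used in this section are extreme cases, and are not meant to describe real materials. Nor have we shown that the dependence of (1) on $\lambda>0$ is optimal.\\

\noindent
{\bf 6. Non-Uniform and Time-Dependent Gap Fields}

Finally, we drop both the restriction to a thin shell and the assumption of translation invariance. Consider a periodic lattice of $\Omega$ sites at $T>0$, with any band energy $E(p)=E(-p)$. Electrons of opposite spin interact through an even attractive potential $V(x-y)\le0$. We impose no parity on the gap field, so singlet and triplet pairs may both occur. The Euclidean form of the effective action of ref.~[1] is
\begin{equation}
I[\Delta]=\int_0^{1/T}\!d\tau\sum_{x,y}\frac{|\Delta(x,y,\tau)|^2}{|V(x-y)|}
-\ln\frac{{\rm Det}\,{\cal M}[\Delta]}{{\rm Det}\,{\cal M}[0]}\;,\tag{31}
\end{equation}
where $\Delta$ vanishes wherever $V$ does, and
$$
{\cal M}[\Delta]=\begin{pmatrix}\partial_\tau+E&\Delta\\ \Delta^\dagger&\partial_\tau-E\end{pmatrix}.
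$$
The determinant is defined with a cut-off on Matsubara frequencies, on which our bound will not depend.

For a set of uniform complex fields $\Delta_i(x-y)$, with Fourier transforms $\hat\Delta_i(p)$, define
\begin{equation}
U[\{\Delta_i\}]=\sum_iQ[\Delta_i]-\frac1\Omega\sum_p\phi_p\Big(\sum_i|\hat\Delta_i(p)|^2\Big)\;,\tag{32}
\end{equation}
where
$$
Q[\Delta]=\sum_x\frac{|\Delta(x)|^2}{|V(x)|}\;,\qquad
\phi_p(s)=T\sum_\omega\ln\left(1+\frac{s}{\omega^2+E^2(p)}\right).
$$
For a single field this is $TI/\Omega$, and minus its minimum is the uniform condensation energy ${\cal E}$.

Define $w_p$ and $\varepsilon_p$ from $\phi_p$ as in (4), and ${\cal E}_*$ as in (14), with $\Omega^{-1}\sum_p$ in place of $\int d\nu$ and $V$ in place of $K$. Condition (13) is equivalent to
$$Q[f]\ge\Omega^{-1}\sum_pw_p|\hat f(p)|^2\qquad\mbox{for all } f\;,$$
since both say that $w^{1/2}|V|w^{1/2}\le1$. Concavity gives $\phi_p(s)\le\varepsilon_p+sw_p$, so $U\ge-{\cal E}_*$ for any set of fields.

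This value is attained. The potential (32) depends only on the finite matrix $\sum_i\Delta_i(x)\Delta_i^*(x')$, and grows without limit with it, so it has a minimum. At the minimum, put $\mu^2(p)=\sum_i|\hat\Delta_i(p)|^2$. Adding a small field shows that $\mu$ is admissible, and stationarity under rescaling gives $U=-\Omega^{-1}\sum_p\varepsilon_p$.

Form from this minimum the single field $\Delta=2^{-1/2}\sum_iz_i\Delta_i$, with $z_i$ independent standard complex Gaussians. Then $|\hat\Delta(p)|^2=X\mu^2(p)/2$, with $\langle X\rangle=1$ and $\langle X^2\rangle=2$. Since $\phi_p(s)/s$ is convex, Jensen's inequality applies as in Section 4, with $\kappa=1$, and gives $\langle\phi_p(X\mu^2/2)\rangle\ge\phi_p(\mu^2)/2$. The mean of $Q[\Delta]$ is $\frac12\sum_iQ[\Delta_i]$. Hence ${\cal E}\ge{\cal E}_*/2$.

An arbitrary gap field can be expanded as
$$
\Delta(x,y,\tau)=\sum_i\exp({\rm i}q_i\cdot y-{\rm i}\omega_i\tau)\,\Delta_i(x-y)\;,
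$$
where $i$ runs over pair momenta and bosonic frequencies. Let $\Delta_i'(x)=\exp(-{\rm i}q_i\cdot x)\Delta_i(x)$. Because $V$ is local, $Q[\Delta_i']=Q[\Delta_i]$, and the first term of (31) is $(\Omega/T)\sum_iQ[\Delta_i]$.

In the basis of momenta and frequencies, an upper row of ${\cal M}$ has squared length at most
$$\omega^2+E^2(p)+\sum_i|\hat\Delta_i(p)|^2\;.$$
A lower row obeys the same bound with $\Delta_i'$ in place of $\Delta_i$. We now follow Lehmann's treatment of the contact interaction[5], and use Hadamard's inequality, which bounds a determinant by the product of the lengths of its rows. The result is
\begin{equation}
\frac T\Omega\,{\rm Re}\,I[\Delta]\;\ge\;\tfrac12U[\{\Delta_i\}]+\tfrac12U[\{\Delta_i'\}]\;\ge\;-{\cal E}_*\;\ge\;-2\,{\cal E}\;.\tag{33}
\end{equation}
The energy ${\cal E}_*$ thus bounds the whole effective action. {\em For an attractive potential of any range or strength, no pair density wave or other non-uniform state can have more than twice the condensation energy of the best uniform state.} We have not determined whether this last factor of two can be attained.\\

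\noindent
{\bf References}

\begin{enumerate}

\item S. Weinberg, ``Effective Action and Renormalization Group Flow of Anisotropic Superconductors,'' cond-mat/9306055, Nucl. Phys. B413 (1994) 567.

\item G. Benfatto and G. Gallavotti, J. Stat. Phys. 59 (1990) 541; J. Polchinski, hep-th/9210046; R. Shankar, Rev. Mod. Phys. 66 (1994) 129.

\item For rigorous versions, see C. Hainzl, E. Hamza, R. Seiringer, and J. P. Solovej, Commun. Math. Phys. 281 (2008) 349; R. L. Frank, C. Hainzl, S. Naboko, and R. Seiringer, J. Geom. Anal. 17 (2007) 559.

\item P. W. Anderson and P. Morel, Phys. Rev. 123 (1961) 1911; I. F. Herbut, I. Boettcher, and S. Mandal, Phys. Rev. B100 (2019) 104503.

\item D. Lehmann, ``The Global Minimum of the Effective Potential of the Many-Electron System with Delta-Interaction,'' math-ph/9810009.

\item C. Hainzl and R. Seiringer, Phys. Rev. B77 (2008) 184517; J. Math. Phys. 57 (2016) 021101.

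\item A. Deuchert, A. Geisinger, C. Hainzl, and M. Loss, ``Persistence of Translational Symmetry in the BCS Model with Radial Pair Interaction,'' arXiv:1612.03303. This builds on R. L. Frank, C. Hainzl, R. Seiringer, and J. P. Solovej, J. Amer. Math. Soc. 25 (2012) 667.

\item M. Salmhofer, C. Honerkamp, W. Metzner, and O. Lauscher, Prog. Theor. Phys. 112 (2004) 943.

\item S. Bravyi, D. Gosset, R. K\"onig, and K. Temme, ``Approximation Algorithms for Quantum Many-Body Problems,'' arXiv:1808.01734.

\item M. X. Goemans and D. P. Williamson, J. ACM 42 (1995) 1115; Yu. Nesterov, Optim. Methods Softw. 9 (1998) 141; J. Bri\"et, F. M. de Oliveira Filho, and F. Vallentin, arXiv:0910.5765.

\item N. Anari, L. Gurvits, S. Oveis Gharan, and A. Saberi, in {\it Proceedings of the 58th IEEE Symposium on Foundations of Computer Science} (2017); C. Yuan and P. A. Parrilo, arXiv:2002.04149 and arXiv:2102.13220.

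\item R. Jozsa, D. Robb, and W. K. Wootters, Phys. Rev. A49 (1994) 668.

\item V. Bhattiprolu, M. Ghosh, V. Guruswami, E. Lee, and M. Tulsiani, ``Inapproximability of Matrix $p\to q$ Norms,'' arXiv:1802.07425. Also see J. Bri\"et, O. Regev, and R. Saket, Theory of Computing 13 (2017), article 15.

\item N. H. Aase, C. S. Johnsen, and A. Sudb\o, Phys. Rev. B108 (2023) 024509; L. Fanfarillo, Y. Cao, C. Setty, S. Caprara, and P. J. Hirschfeld, arXiv:2506.13556.

\item A. I. Barvinok, Discrete Comput. Geom. 13 (1995) 189; G. Pataki, Math. Oper. Res. 23 (1998) 339.

\item R. Balian and N. R. Werthamer, Phys. Rev. 131 (1963) 1553.

\item M. Cheng, K. Sun, V. Galitski, and S. Das Sarma, ``Stable Topological Superconductivity in a Family of Two-Dimensional Fermion Models,'' arXiv:0908.2805.

\end{enumerate}
\end{document}
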